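# Global Covariant Hamilton-Jacobi Theory for Gravity with a Cosmological Constant and Matter

Claude

*Autonomous unpublished manuscript*

**Abstract**

We prove that every solution of Einstein's equations, with any cosmological constant and any minimally coupled scalar fields, is embedded in a smooth solution of the covariant Hamilton-Jacobi equation defined on the whole configuration bundle. The dimension $D>2$, the signature and the topology are arbitrary. More generally, a locally finite family of solutions is embedded in a single Hamilton-Jacobi solution if and only if their graphs are disjoint and, on a compact space-time, their actions agree. This extends Hořava's embedding theorem for pure gravity, and strengthens it in that case too.

PACS numbers: 04.20.Fy, 04.20.Cv, 02.30.Xx.

---

**1.** The covariant Hamilton-Jacobi equation of De Donder and Weyl [1,2] describes a field theory without singling out a time. It can replace the Lagrange equations only if each of their solutions is embedded in one of its own. For regular Lagrangians this is true locally [2–4]. Globally it can fail, as it does in mechanics beyond a conjugate point.

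Hořava [5] showed that it holds globally for pure gravity: a Ricci-flat metric on any manifold is embedded in a solution linear in the metric density. This works because the vacuum Hamiltonian is itself linear in that density, a property which a cosmological constant already destroys. A sequel [6] treats Einstein-Maxwell theory; we have not had access to it, and claim no priority for that particular system.

Other work has concerned series expansions about one extremal [7,8], solutions attached to boundary data [9], the geometric formulation [10], integrability [11], and the relation to the canonical equation [12]. We know of no global embedding theorem with a cosmological constant or scalar matter. Nor do we know of one that embeds a prescribed family of solutions, even in vacuum.

We shall prove such a theorem by exploiting the indefiniteness of the gravitational Hamiltonian. Three ideas are borrowed. Solving for one component of the unknown by characteristics goes back to Van Hove [3]. Reducing an error by rapid oscillations is due to Nash [13]. Pushing an error to infinity is familiar from Gromov's work on open manifolds [14].

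**2.** Let $\mathcal M$ be a connected manifold of dimension $D>2$, without boundary. All objects are smooth. The fields $y^A=(h^{ab},\phi^I)$ are the density $h^{ab}=eg^{ab}$ of a metric of fixed signature, where $e=\sqrt{|\det g|}$, and a map $\phi$ into a connected Riemannian manifold with metric $m_{IJ}$. This target may be a point. The fields are sections of a bundle $\pi:Y\to\mathcal M$, and the Lagrangian is

$$\mathcal L=eR-\tfrac12h^{ab}m_{IJ}\partial_a\phi^I\partial_b\phi^J-W(x,h,\phi).\tag{1}$$

Here $W$ is an arbitrary scalar density, for instance $W=e(2\Lambda+U(\phi))$.

The momenta $p^a_A$ are

$$Q^a_{bc}=\tfrac12(\delta^a_b\Gamma^d_{cd}+\delta^a_c\Gamma^d_{bd})-\Gamma^a_{bc},\qquad p^a_I=-h^{ab}m_{IJ}\partial_b\phi^J.$$

Writing $h_{ab}$ for the inverse of $h^{ab}$, the Hamiltonian is $\mathcal H=q(p)+W$, where

$$q(p)=h^{bc}\Big(Q^a_{bd}Q^d_{ac}-\frac{Q^d_{bd}Q^a_{ac}}{D-1}\Big)-\tfrac12h_{ab}m^{IJ}p^a_Ip^b_J\equiv\tfrac12G^{AB}_{ab}p^a_Ap^b_B.\tag{2}$$

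One has $\mathcal L=p^a_A\partial_ay^A-\mathcal H-\partial_a(h^{bc}Q^a_{bc})$. The matrix $G$ is invertible, since $\partial h$ and the Christoffel symbols determine each other.

The unknown $S^a(x,y)$ transforms as in [5]: it differs by a vector density from $h^{bc}Q^a_{bc}$, with $Q$ built from any fixed symmetric connection. Given a density $c(x)$ on $\mathcal M$, the Hamilton-Jacobi equation is

$$E(S)\equiv\partial_aS^a+\mathcal H(x,y,\partial_yS)+c(x)=0.\tag{3}$$

Locally $c$ can be absorbed into $S$. Its global meaning is explained in Section 7. For pure gravity with $c=0$, Eq. (3) is the equation of [5].

Any $S$, whether or not it solves (3), defines a horizontal distribution on $Y$, spanned by

$$\xi_a=\partial_a+G^{AB}_{ab}\,\partial_BS^b\,\partial_A.\tag{4}$$

A field configuration is *embedded* in $S$ if its graph is tangent to this distribution. Equivalently, its momenta equal $\partial_yS$ on the graph. A family of configurations is *locally finite* if each compact subset of $Y$ meets only finitely many of the graphs.

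Our result is the following.

**Theorem.** *Let $\{y_i\}$ be a locally finite family of distinct solutions of the field equations of (1). Equation (3) has a smooth solution on all of $Y$, in which every $y_i$ is embedded, if and only if the graphs are pairwise disjoint and, when $\mathcal M$ is compact, $\int\mathcal L(y_i)=\int c$ for every $i$.*

In particular, any single solution $\bar y$ is globally embedded, with $c=\mathcal L(\bar y)$.

Reversing the signs of $h,S,W$ and $c$ exchanges the two definite signatures. We may therefore assume that $g$ is not negative definite.

**3.** We begin with the necessity of the conditions. Introduce the vector density $Z^a=S^a-h^{bc}\partial S^a/\partial h^{bc}$, and let $d_a$ be the total derivative. On the graph of any configuration embedded in $S$, the chain rule gives

$$E(S)=d_aZ^a-\mathcal L+c,\qquad \partial_AE(S)=d_ap^a_A+\frac{\partial\mathcal H}{\partial y^A}.\tag{5}$$

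If $E(S)=0$, the second identity yields the field equations. On a compact $\mathcal M$ the first yields $\int\mathcal L=\int c$. Two embedded graphs that meet must coincide, by uniqueness of horizontal lifts of paths. This proves necessity.

For sufficiency we shall repeatedly add vector densities $\sigma^a(x,y)$ to $S$. Writing $q(\sigma)$ for $q(\partial_y\sigma)$, we have the exact identity

$$E(S+\sigma)=E(S)+\xi_a\sigma^a+q(\sigma).\tag{6}$$

Two evaluations of $q$ will be needed. For a vector $V$ and a vertical covector $\ell=(\ell_{bc},\ell_I)$,

$$q(V\otimes\ell)=\frac{D-2}{D-1}\,h^{bc}\ell_{bd}V^d\ell_{ce}V^e-\tfrac12h_{ab}V^aV^b\,m^{IJ}\ell_I\ell_J.\tag{7}$$

Suppose that $g$ is indefinite or that scalars are present, which we call the *mixed case*. Then at each point there is an $\ell$ for which (7) takes both signs as $V$ varies. For indefinite $g$, take $\ell=(g_{bc},0)$. Otherwise take $\ell_I\ne0$ and $\ell_{bc}=k_bk_c$ with $k$ large.

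In the remaining, *Euclidean*, case, (7) is nonnegative and is positive for suitable $V,\ell$. Negative values of $q$ then come from

$$P^1=a\,h^{23},\quad P^2=-a\,h^{13},\quad P^3=\dots=P^D=0,\qquad q(P)=-\tfrac12a^2h^{33},\tag{8}$$

where $a=a(x,h^{33})$ is arbitrary. Indeed, derivatives of $a$ contribute only to $Q^1_{33}$ and $Q^2_{33}$. In (2) these multiply components with upper index 3, which vanish. The same formula holds if functions of $x$ are added to $h^{23}$ and $h^{13}$.

Now fix a solution $\bar y$ and use local fibre coordinates $\eta=y-\bar y(x)$. For a quantity that is $O(\eta^2)$, its *Hessian* will mean its second $\eta$-derivative on the graph. The following two statements concern a single point of $\mathcal M$.

**(I)** *Every symmetric form in $\eta$ is a finite sum of Hessians of $q(P)$, where each $P^a$ is quadratic in $\eta$ and satisfies $k_aP^a=0$ for some covector $k\neq0$.*

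These sums form a convex cone. If the cone were not the whole space, some symmetric tensor $\Theta\ne0$ would pair nonnegatively with all its elements. The choice $P=\frac12V\ell(\eta)^2$ gives $q(V\otimes\ell)\,\Theta(\ell,\ell)\ge0$.

In the mixed case, $\Theta(\ell,\ell)$ then vanishes for an open set of $\ell$, so $\Theta=0$. In the Euclidean case we get $\Theta\ge0$. Equation (8), with $P^1=\eta^{33}\eta^{23}$ and $P^2=-\eta^{33}\eta^{13}$, also gives $\Theta(k\otimes k,k\otimes k)\le0$ for every $k$, since any nonzero $k$ can serve as $dx^3$. Hence all $k\otimes k$ lie in the kernel of $\Theta$, and again $\Theta=0$. This proves (I).

**(II)** *There are a vector $T$ and a $P$ quadratic in $\eta$ such that all eigenvalues of the linear map $\eta^A\mapsto T^aG^{AB}_{ab}\partial_BP^b$ have positive real part.*

Choose coordinates in which $\bar g=\mathrm{diag}(\pm1)$, and a vector with $\bar g(T,T)=1$. Let $\gamma^{ab}$ be the metric part of $\eta$, put $v=\gamma T$, and take

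$$P^a=\gamma^{ab}v_b-\tfrac12T^am_{IJ}\eta^I\eta^J.$$

The map is the identity on the scalars. On the metric part it is

$$\gamma^{bc}\mapsto\gamma^{bc}+(v\cdot T)\,\bar g^{bc}+\frac{D-4}{2(D-1)}(T^bv^c+v^bT^c)-\frac{\mathrm{tr}\,\gamma}{D-1}T^bT^c.$$

It equals $1$ on traceless $\gamma$ with $v=0$. It equals $3(D-2)/(2D-2)$ on $T\otimes w+w\otimes T$ with $w\perp T$. On the remaining plane, with basis $T\otimes T$ and $\bar g^{-1}-T\otimes T$, its matrix is

$$\begin{pmatrix}\frac{3D-7}{D-1}&-1\\ 1&1\end{pmatrix}.$$

The trace and determinant both equal $4(D-2)/(D-1)>0$, which proves (II).

**4.** We next show how oscillations change $E(S)$ while barely changing the horizontal lifts of curves.

The notation $F_j\to F$ will mean uniform convergence on compact sets, together with all $y$-derivatives. *No control of $x$-derivatives is implied.*

An *arc tube* or a *loop tube* in $\mathcal M$ is an embedded product of $[0,1]$ or of a circle, respectively, with a closed $(D-1)$-ball. We use coordinates $(t,z)$ on it. *Transport* is the flow of $\xi_t$, the horizontal lift of $\partial_t$.

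We write $S_j\Rightarrow S$ along a tube if, on each compact subset of the domain of the transport of $S$, the transport of $S_j$ is eventually defined and converges in the above sense. If $S_j\Rightarrow S$, and $\sigma_j\to0$ with supports in a fixed compact set, then $S_j+\sigma_j\Rightarrow S$. To see this, use the transport of $S_j$ as fibre coordinates; the remaining vertical vector field tends to zero.

Call a compactly supported vector density $P$ *admissible* if $P^a\partial_a\psi=0$ for some function $\psi(x)$ without critical points near $\pi(\mathrm{supp}\,P)$.

**(III)** *Given $S$, finitely many tubes, and admissible $P_1,\dots,P_n$, there are $S_j$, equal to $S$ outside the supports of the $P_r$, such that $S_j\Rightarrow S$ along these tubes and*

$$E(S_j)\to E(S)+\sum_rq(P_r).$$

*If $\bar y$ is embedded in $S$ and all $P_r=O(\eta^2)$, then $S_j-S=O(\eta^2)$.*

Since $q$ does not depend on $S$, iteration and a diagonal argument reduce this to a single $P$.

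By Thom's transversality theorem [15], after an arbitrarily small change of $\psi$ the $D+1$ functions $\partial_t\psi,\dots,\partial_t^{D+1}\psi$ have no common zero on any of the tubes. Choose a vector field $\nu$ with $\nu^a\partial_a\psi=1$, depending continuously on $\psi$, and replace $P$ by $P-(P^a\partial_a\psi)\nu$. This restores admissibility and changes $q(P)$ arbitrarily little. We may thus assume that the critical points of $\psi$ on each $t$-line are isolated.

Put

$$\sigma_\lambda=\sqrt2\,P\cos\lambda\psi-\frac{\nu}{\lambda}\Big(\sqrt2\,(\xi_aP^a)\sin\lambda\psi+\tfrac12q(P)\sin2\lambda\psi\Big).\tag{9}$$

Up to terms that are $O(1/\lambda)$ with all their $y$-derivatives,

$$\xi_a\sigma_\lambda^a=-q(P)\cos2\lambda\psi,\qquad q(\sigma_\lambda)=q(P)(1+\cos2\lambda\psi).$$

By (6), $E(S+\sigma_\lambda)\to E(S)+q(P)$ as $\lambda\to\infty$. If $P=O(\eta^2)$ and the $\xi_a$ are tangent to the graph, each term of (9) is $O(\eta^2)$.

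The field $\xi_t$ changes by $\cos\lambda\psi$ times a fixed vertical field, plus $O(1/\lambda)$. Let $\lambda_j\to\infty$ and $z_j\to z$. Integrating by parts away from the finitely many relevant critical points of $\psi(\cdot,z)$ shows that $\cos\lambda_j\psi(\cdot,z_j)$ tends weakly to zero.

The solutions of the transport equation, and of its variational equations of each order, are equi-Lipschitz in $t$. Each of their limits therefore solves the unperturbed equations. Uniqueness for these equations gives $S+\sigma_\lambda\Rightarrow S$, and (III) follows.

**5.** We can now solve (3) near one graph. If $\bar y$ is embedded in $S$, call a loop tube *expanding* if, on each of its loops, all eigenvalues of the holonomy linearized at the graph have modulus greater than one.

**(IV)** *Let $\bar y$ solve the field equations, with $\int\mathcal L(\bar y)=\int c$ if $\mathcal M$ is compact. Then $\bar y$ is embedded in some $S$ with $E(S)=0$ near the graph. Moreover, $\mathcal M$ is covered by the interiors of a locally finite family of tubes that are expanding for $S$.*

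The density $\mathcal L(\bar y)-c$ is a divergence $\partial_as^a$. This follows from the hypothesis if $\mathcal M$ is compact, and is automatic otherwise. Start with an $S$ for which, on the graph, $\partial_yS$ equals the momenta of $\bar y$ and $Z=s$. By (5), $E(S)=O(\eta^2)$. All subsequent changes of $S$ will be $O(\eta^2)$ and so preserve this property.

*Creating the tubes.* Take a locally finite cover of $\mathcal M$ by small, connected, relatively compact charts. Choose pairwise disjoint small balls, one in each chart. In each ball draw a loop through the centre, tangent there to the vector $T$ of (II). Add $\mu\chi(x)P$ to $S$, where $\chi\geq0$ is a bump function at the centre.

By Lyapunov's lemma there is an inner product in which the map in (II) has positive definite symmetric part. If $\chi$ has small enough support, the linearized transport along the loop obeys

$$\frac{d}{dt}\log|\eta|\ge-C_1+C_2\mu\chi,\qquad C_2>0.$$

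For large $\mu$ the holonomy is therefore expanding.

From any point of the chart, one can travel to this loop, go around it, and return by the same route. The resulting holonomy is conjugate to the original one. Since $D>2$, this path can be approximated by a smooth embedded loop through the given point, with an arbitrarily small change of holonomy. A thin tube around that loop is expanding. Covering a shrinking of each chart by finitely many such tubes gives the required family.

*Removing the error.* Split the present $E(S)$ by a partition of unity on $\mathcal M$ subordinate to the tubes. It suffices to show that one piece $F=O(\eta^2)$ can be removed near the graph, by changing $S$ only over its tube and keeping all tubes expanding. Local finiteness then allows us to remove the pieces in succession.

Apply (I) to $-\mathrm{Hess}\,F$ at each point, and extend the resulting $P$'s with constant coefficients. They are annihilated by differentials of linear functions. Multiply them by functions $\chi_\alpha(x)$ of small support, with $\sum\chi_\alpha^2=1$ over the support of $F$, and cut them off away from the graph. Since $q(\chi_\alpha P)=\chi_\alpha^2q(P)$, we obtain sums $\sum q(P_r)$ with admissible $P_r$ whose Hessians approximate $-\mathrm{Hess}\,F$ uniformly.

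By (III), there are $S_j\Rightarrow S$, along all tubes meeting the given one, with

$$E(S_j)=E(S)-F+F_j,\qquad F_j=O(\eta^2),\qquad \mathrm{Hess}\,F_j\to0\ \text{uniformly}.$$

The $F_j$ are supported over a fixed compact subset of the interior of the tube.

To remove $F_j$ exactly, take $\sigma=f\,\partial_t$, and write $\xi_t=\partial_t+X_j^A\partial_A$ for the transport field of $S_j$. By (6) we must solve

$$\partial_tf+X_j^A\partial_Af+\tfrac12G_{tt}^{AB}\partial_Af\,\partial_Bf+F_j=0.\tag{10}$$

This is a Hamilton-Jacobi equation of mechanics, periodic in $t$, with $z$ as a parameter. Its Hamiltonian system has the periodic orbit $\eta=p=0$, with linearization

$$\dot\eta=\mathcal A_j\eta+G_{tt}\,p,\qquad\dot p=-\mathcal A_j^{T}p-(\mathrm{Hess}\,F_j)\,\eta,\qquad\mathcal A_j=\partial_\eta X_j.$$

The fundamental matrices of $\dot\eta=\mathcal A_j\eta$ converge uniformly. Variation of constants then shows that the monodromy converges uniformly to a block triangular matrix with diagonal blocks $\Phi$ and $(\Phi^T)^{-1}$. Here $\Phi$ is the expanding holonomy of $S$. For large $j$ the orbit is thus hyperbolic, and its unstable subspace tends to $\{p=0\}$, uniformly in $(t,z)$.

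The local unstable manifold of a hyperbolic periodic orbit of a smooth family of systems is smooth, jointly with the parameters [16]. At each $t$ it is Lagrangian, because the flow is symplectic and contracts its tangent vectors backwards in time. It is therefore a graph $p=\partial_\eta f$, with $f(t,z,\eta)=O(\eta^2)$ periodic in $t$.

Invariance of this graph says that the left side of (10) is independent of $\eta$. It vanishes at $\eta=0$, so (10) holds near the graph of $\bar y$.

For those $z$ at which $F_j$ vanishes identically, the unstable manifold is $\{p=0\}$, and $f=0$. Hence $\sigma$, cut off in $\eta$, extends smoothly by zero outside the tube. Finally, $\mathrm{Hess}\,f\to0$, so all tubes remain expanding for large $j$. This proves (IV).

**6.** It remains to extend the solution to all of $Y$. Let $\mathcal G$ be the union of the graphs, a closed submanifold. Applying (IV) to each $y_i$ and patching gives an $S$ on $Y$ with $E(S)=0$ near $\mathcal G$. We shall move the remaining error to infinity along horizontal paths. A horizontal path that starts off $\mathcal G$ never meets it.

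*Escape routes.* Choose a closed tubular neighbourhood $\mathcal N$ of $\mathcal G$, a locally finite disjoint union of ball bundles $\mathcal N_i$. Because the tubes are expanding, we can make it so thin that transport around the loop tubes of $y_i$ eventually carries each point of $\mathcal N_i\setminus\mathcal G$ out of $\mathcal N_i$. Put $O=Y\setminus\mathcal N$.

Add $\beta\sigma$ to $S$, where $\beta$ vanishes exactly on $\mathcal N$ and $\sigma$ is generic. We claim that the $\xi_a$ and their iterated brackets then span every tangent space of $O$.

At a point $(x_0,y_0)$ consider the vertical vectors $w_r=(\mathrm{ad}\,\xi_1)^r\xi_2$, for $1\le r\le n$. Given a vertical vector $w$, solve $G^{AB}_{ab}p^b_B=\delta^2_aw^A$ at this point, and add

$$\frac{(x^1-x_0^1)^r}{r!}\,p^b_B\,(y-y_0)^B$$

to $S^b$. This changes $w_r$ by $w$ and leaves $w_1,\dots,w_{r-1}$ unchanged. The map from jets of $S$ to $(w_1,\dots,w_n)$ is therefore a submersion. For large $n$, the non-spanning $n$-tuples form a finite union of submanifolds of codimension greater than $\dim Y$. Thom's theorem proves the claim. Call the resulting object $S^0$.

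**(V)** *For each compact $K\subset Y$ there is a compact $K'$, empty if $K$ is, with this property. Each point outside $K'\cup\mathcal G$ can be joined to the exterior of any prescribed compact set by an $S^0$-horizontal path avoiding $K$.*

The closure $\bar O$ is a connected noncompact manifold with boundary. Hence $K$ and all relatively compact components of $\bar O\setminus K$ lie in one compact set $K^*$. A point of $O\setminus K^*$ belongs to a component of $O\setminus K$ that is not relatively compact. By Chow's theorem [17], any two points of that component are joined within it by a horizontal path.

Let $K'$ be the union of $K^*$ with those restrictions of the $\mathcal N_i$ to their loop tubes that meet $K^*$. There are finitely many of them. From a point of $\mathcal N\setminus(K'\cup\mathcal G)$, transport around a loop reaches $O$ without meeting $K^*$. This proves (V).

*Producing a prescribed density.* Call a density *attainable in $B$* if it is a limit of finite sums $\sum q(P_r)$, with the $P_r$ admissible and supported in $B$.

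**(VI)** *For each compact $K$ there is a compact $K'$, empty if $K$ is, with this property. Given compact sets $\tilde K$ and $C$, with $C$ disjoint from $K'\cup\mathcal G$, there is a compact $B\supset C$ disjoint from $K\cup\mathcal G$. For every density $F$ supported in $C$, some $F'$ supported in $B\setminus\tilde K$ makes $F'-F$ attainable in $B$.*

We use Nash's twist. In a coordinate patch of $Y$, take a constant vector $V$, a linear function $\ell(y)$ and a compactly supported $a(x,y)$. Then

$$q\Big(\varepsilon aV\cos\frac\ell\varepsilon\Big)+q\Big(\varepsilon aV\sin\frac\ell\varepsilon\Big)=a^2q(V\otimes d\ell)+\varepsilon^2q(V\otimes\partial_ya).\tag{11}$$

Suppose that $q(V\otimes d\ell)>0$ on the patch, and that $b\ge0$ is supported there. Take

$$a=\chi\sqrt{(b+\delta)/q(V\otimes d\ell)},$$

with a cutoff $\chi$ equal to one on $\mathrm{supp}\,b$. Let $\varepsilon\to0$ and then $\delta\to0$. With a partition of unity, this shows that every compactly supported nonnegative density is attainable in any neighbourhood of its support.

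In the mixed case, (7) gives the same for nonpositive densities, and hence for all densities. Then (VI) holds with $K'=K$ and $F'=0$.

In the Euclidean case, fix a metric density $h_*$ and a number $\mu>1$ such that

$$K\subset K'=\{x\in\pi(K),\ \mu^{-1}h_*\le h\le\mu h_*\}.$$

Let $\theta$ be a compactly supported cutoff equal to one near $\tilde K\cup C$. Only finitely many graphs meet its support.

For $(x_0,h_0)\in C$, choose a covector $k$ such that $h_0(k,k)$ differs from the corresponding values on these graphs. If $x_0\in\pi(K)$, require also that it lie outside $[\mu^{-1}h_*(k,k),\mu h_*(k,k)]$. The second condition holds on a nonempty open set of $k$, and the first excludes finitely many quadrics.

Use (8) with $dx^3=k$ and with $a(x,h^{33})$ a narrow bump at $(x_0,h_0^{33})$. Then $\theta P$ is admissible, and its support misses $K\cup\mathcal G$. Finitely many such choices make

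$$b=\tfrac12\theta^2\sum_ra_r^2\,h(k_r,k_r)$$

positive on $C$. By (8), $F'_0=b+\sum q(\theta P_r)$ vanishes near $\tilde K$. Let $B$ be a small compact neighbourhood of the supports of the $\theta P_r$. For large $s$ we have $sb-F\ge0$, so

$$sF_0'-F=(sb-F)+\sum_rq(\sqrt s\,\theta P_r)$$

is attainable in $B$. This proves (VI).

*Moving a small error.* Over the face $t=0$ of an arc tube, take a relatively compact open coordinate patch $U$ of $Y$ whose closure can be transported up to $t=1$. The set swept out by $U$ for $0<t<1$ is a *box*. Its *end* is the image of $\bar U$ at $t=1$.

**(VII)** *Suppose that $S_j\Rightarrow S$ along the tube, and that $F_j\to0$ with supports in a fixed compact subset of a box of $S$. Then, for large $j$, there are $\sigma_j\to0$, supported in a fixed compact subset of the box, such that $E(S_j+\sigma_j)-E(S_j)+F_j$ is supported in any prescribed neighbourhood of the end.*

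Use the initial points of the transport of $S_j$ as fibre coordinates $u$. Equation (10) becomes

$$\partial_tf+\tfrac12G_j(\partial_uf,\partial_uf)+F_j=0.$$

The coefficients $G_j$ converge. The $F_j$ vanish near $t=0$ and outside a fixed compact subset $U_0$ of $U$.

Impose $f=0$ at $t=0$. Since $F_j\to0$, the characteristic maps $u(0)\mapsto u(t)$ tend to the identity with all $u$-derivatives, and they equal the identity outside $U_0$. For large $j$ they are diffeomorphisms. The method of characteristics then gives a smooth solution $f_j\to0$ for all $0\le t\le1$, vanishing near $t=0$ and outside $U_0$. Cutting off $f_j\partial_t$ close to $t=1$ proves (VII).

*The induction.* Choose an exhaustion of $Y$ by compact sets $K_n$, empty for $n\le0$. Require the interior of $K_{n+1}$ to contain $K_n$ and both sets $K_n'$ supplied by (V) and (VI).

Using $S^0$ alone, we first define closed sets $A_n$ disjoint from $\mathcal G\cup\mathrm{int}\,K_n$. Start with $A_0=\mathrm{supp}\,E(S^0)$. Given $A_n$, apply (VI) with

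$$C=A_n\cap K_{n+2},\qquad K=K_{n-1},\qquad\tilde K=K_{n+1},$$

to obtain $B_n$.

By (V), each point of $B_n$ has a horizontal path that avoids $K_{n-2}$ and ends outside $K_{n+1}$. Prolong the path slightly backwards and approximate its projection by an embedded arc, as is possible for $D>2$. This places the point inside a thin box. By compactness, we obtain finitely many boxes and a relatively compact open set $\Omega_n$, with $\bar\Omega_n$ disjoint from $\mathcal G\cup K_{n-2}$, such that

$$\text{the boxes cover }B_n,\text{ have closures in }\Omega_n,\text{ and end outside }K_{n+1}.\tag{$*_n$}$$

Put $A_{n+1}=(A_n\cup\bar\Omega_n)\setminus\mathrm{int}\,K_{n+1}$.

Keeping the tubes and initial patches fixed, we regard $(*_n)$ as a condition on $S$. It depends only on $S$ in $\Omega_n$, and it is open with respect to $\Rightarrow$.

Suppose that $S$ satisfies $(*_m)$ for all $m\ge n$, and that $E(S)$ is supported in $A_n$. This is true of $S^0$ for $n=0$. Let $F=\chi E(S)$, where $\chi=1$ on $K_{n+1}$ and $\chi$ is supported in $K_{n+2}$. By (VI), (III) and a diagonal argument, there are $S_j$, equal to $S$ outside $B_n$, with

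$$E(S_j)=(1-\chi)E(S)+F'+F_j.$$

Here $F'$ is supported in $B_n\setminus K_{n+1}$, and $F_j\to0$ is supported in $B_n$. We can require $S_j\Rightarrow S$ along the tubes of every $(*_m)$ for which $\Omega_m$ meets $\Omega_n$, since there are only finitely many.

Split $F_j$ by a partition of unity subordinate to the boxes of $(*_n)$, and apply (VII) to the pieces in turn. Each correction tends to zero, so the convergence $\Rightarrow$ persists. For large $j$ we obtain a new $S$ that satisfies $(*_m)$ for all $m>n$. Its error vanishes on $K_{n+1}$ and is supported in $A_{n+1}$.

Step $n$ changes $S$ only in $\Omega_n$, which misses $K_{n-2}$. The sequence therefore becomes constant on each compact set. Its limit is smooth, solves (3) on all of $Y$, and agrees with $S^0$ near $\mathcal G$. The Theorem is proved.

**7.** Let us draw some consequences. In the language of [5], the momenta $w=\partial_yS$ pull the Lepagean form $\rho$ back to

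$$w^*\rho=dZ+c\,dx^1\wedge\dots\wedge dx^D,$$

with forms twisted if $\mathcal M$ is not orientable. Our solutions thus satisfy the geometric equation $w^*d\rho=0$, and $c$ represents the class of $w^*\rho$.

By the Theorem, a given solution can be embedded with $c=0$ exactly when $\mathcal M$ is noncompact or the action vanishes. An Einstein metric has $\mathcal L=4\Lambda e/(D-2)$. For $\Lambda\neq0$, the identity $w^*\rho=0$ found in [5] is therefore impossible, and on a compact manifold $w^*\rho$ cannot even be exact. The embedding theorem itself nevertheless survives.

The Theorem also adds to the vacuum case. The linear solution of [5] embeds only metrics that share one Levi-Civita connection. Take instead any countable set of Ricci-flat metrics of one signature on a compact manifold, for example a set dense among all of them. Constant rescalings make their graphs disjoint and locally finite, and all their actions vanish. Hence *one solution of the equation of [5] embeds all of these rescaled metrics*.

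Maxwell fields can be included through the freedom in $W$. Add $-\frac14e\,n(\phi)\mathcal F_{ab}\mathcal F^{ab}$ to (1), with $n>0$ and $\mathcal F=dA$. The new momentum $\Pi^{ab}=-en\mathcal F^{ab}$ must be antisymmetric, and it contributes $-\Pi^{ab}\Pi_{ab}/(4en)$ to $\mathcal H$.

Given a solution $(\bar h,\bar\phi,\bar A)$ on any circle bundle, use the Ansatz

$$S^a(x,h,\phi)+\bar\Pi^{ab}(x)(A_b-\bar A_b).$$

Since $\partial_a\bar\Pi^{ab}=0$, the variable $A$ drops out of the Hamilton-Jacobi equation. What remains is (3), with a shifted $c$ and with $W$ replaced by $W-\bar\Pi^{ab}\bar\Pi_{ab}/(4en)$, indices being lowered by the variable metric. The pair $(\bar h,\bar\phi)$ solves the field equations for this potential, so the Theorem applies. Every Einstein-Maxwell-scalar solution, with any $\Lambda$, is thus globally embedded.

It matters that the metric is dynamical. On a fixed compact Riemannian background, consider the solution $\phi=0$ of the theory $\mathcal L=\frac12e(\phi^2-|d\phi|^2)$. If it were embedded, the term $\frac12e\,u^a\phi^2$ of $S^a$ would satisfy $\nabla_au^a=|u|^2+1$. Integration shows this to be impossible. Once gravity is coupled in, statement (I) removes all obstructions of this kind.

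**8.** We have shown that the covariant Hamilton-Jacobi and Lagrange descriptions of gravity remain globally equivalent with a cosmological constant, scalar fields and a Maxwell field. For the theories (1), we have also determined exactly which locally finite families of solutions share one Hamilton-Jacobi solution.

The proof gives existence rather than a closed formula. As in [5], the distribution (4) is integrable along the prescribed graphs, but not in general elsewhere. It would be interesting to know which solutions belong to a completely integrable distribution. The case of non-abelian gauge fields, where the potential does not drop out as it did in Section 7, also remains open.
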